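\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\nH}{\mathbf{H}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Crisan}{Cri\c{s}an}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\eu}{eu}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
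\numberwithin{equation}{section}

\title{Gluing nil-Hecke algebras by Mayer--Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a representation of a complex reductive group and let $M\subseteq V$ be a Borel-stable subspace. \Crisan{} proved that, when $(V,M)$ is gluable, the convolution algebra of the associated Steinberg-type variety is the intersection of two conjugate copies of the nil-Hecke algebra. We give a short proof, valid both in equivariant Borel--Moore homology and in $K$-theory. A slice of the Steinberg-type variety is the intersection of two vector bundles on the flag variety. Gluability makes the homology of their union torsion-free, and the theorem then follows from the Mayer--Vietoris sequence.
\end{abstract}

\section{Introduction}

Let $G$ be a connected complex reductive group with maximal torus $T$, Borel subgroup $B\supseteq T$, Weyl group $W$ and flag variety $\B=G/B$. Put $S=\C[\mathfrak t][\hbar]$ and $Q=\Frac(S)$. The twisted group algebra $Q[W]$ acts on $Q$, and the elements that preserve $S$ form the nil-Hecke algebra $\nH$.

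A $B$-stable subspace $M$ of a finite dimensional $G$-module $V$ determines a vector bundle $\tM=G\times^BM$ and a Steinberg-type variety $Z=\tM\times_V\tM$. Let $\C^*$ scale $V$, and write $\Pi_M\in S$ for the product of the $T\times\C^*$-weights of $M$. We reprove the following theorem of \Crisan{} \cite[Theorem 1.1]{Cr}.

\begin{theorem}[Theorem \ref{main}]\label{intro}
Suppose that for each $w\in W$, no weight of $T$ occurs in both $M/(M\cap wM)$ and $wM/(M\cap wM)$. Then convolution gives an algebra isomorphism
\[
H^{G\times\C^*}_\bullet(Z)\;\cong\;\nH\cap\Pi_M^{-1}\nH\,\Pi_M .
\]
\end{theorem}

We prove the more general form \cite[Theorem 3.3]{Cr}, which does not require the scaling action and includes the compatibility with the polynomial representation. The same argument gives the $K$-theoretic version.

The idea is that the intersection of algebras comes from an intersection of spaces. Inside $\B\times V$ there are two vector bundles, $E_1=\B\times M$ and $E_2=\tM$. Their torus-equivariant homologies are the two copies of $\nH$, and the homology of $E_1\cap E_2$ is the convolution algebra. By Mayer--Vietoris, a class on $E_1$ and a class on $E_2$ come from $E_1\cap E_2$ as soon as they agree on $E_1\cup E_2$. So it suffices to know that the homology of the \emph{union} is torsion-free. This property is stable under extensions, so it can be checked on the fibers $M\cup wM$, where it amounts to unique factorization in $S$.

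Descriptions of this kind go back to Ginzburg, Kapranov and Vasserot \cite{GKV} for Hecke algebras, and to Teleman \cite{Te} and Gannon--Webster \cite{GW} for Coulomb branches. The proof in \cite{Cr} constructs a basis of the convolution algebra from closures of strata and computes its leading terms in the Demazure basis of $\nH$. One inclusion is then obtained from a second convolution module, and the other from a divisibility property of leading terms. Klyuev's residue description of Coulomb branches \cite{Kl} also proceeds by leading terms. Our proof uses no Demazure operators, no basis of either algebra, no leading terms and no second module, and it gets both inclusions at once.

Several ingredients are borrowed. The use of coprime Euler classes on each Schubert stratum comes from \cite[\S6]{Te} and \cite{GW,Cr}. The slice $E_1\cap E_2$ and its two maps to $\nH$ appear in \cite[\S\S3--4]{Cr}, following \cite[\S5.4]{CG}. Torus localization is a standard tool for these algebras; see for instance \cite{Sa}. What we add is the passage to the union, which we have not found in the literature. It also identifies the obstruction for pairs that are not gluable (Remark \ref{defect}).

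Section \ref{prelim} fixes notation and states the classical facts that we use. Section \ref{finite} contains the proof, which relies on no result of \cite{Cr}. Section \ref{affine} is a supplement that carries the gluing step over to loop groups.

\section{Preliminaries}\label{prelim}

\subsection*{The nil-Hecke algebra and $\nH_M$}

From now on $S=H_T^\bullet(\pt)=\C[\mathfrak t]$ and $Q=\Frac(S)$. The setting of the introduction is the special case of the group $G\times\C^*$. We write elements of $Q[W]$ as $\sum f_w[w]$, so that $[w]f=w(f)[w]$ for $f\in Q$. Galois theory gives $Q[W]=\End_{Q^W}(Q)$, and $Q=Q^W\otimes_{S^W}S$. Hence
\[
\nH:=\{x\in Q[W]\mid x(S)\subseteq S\}=\End_{S^W}(S).
\]

For a $T$-module $N$, let $\eu(N)\in S$ be the product of its weights, with multiplicity. For $M$ as above, set
\[
\Pi=\eu(M/M^T)\neq0,\qquad \nH_M=\nH\cap\Pi^{-1}\nH\,\Pi .
\]
If $M$ has no zero weight, then $\Pi$ is the element $\Pi_M$ of \cite{Cr}. Otherwise the full product of weights vanishes, and conjugation by it is understood with the zero factors cancelled, as we have done here.

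\subsection*{Equivariant homology}

For a $T$-variety $X$, let $h(X)=H^T_\bullet(X)$ be its equivariant Borel--Moore homology with complex coefficients, and let $h(X)_Q=Q\otimes_Sh(X)$. We use four classical facts; see \cite{Br1,Br2,AF} and \cite[\S2.6]{CG}. All subvarieties below are $T$-stable.

\begin{enumerate}
\item[(H1)] \emph{Exact sequences.} For $X'\subseteq X$ closed, $h(X')\to h(X)\to h(X\setminus X')$ is exact. For a closed cover $X=X_1\cup X_2$, the Mayer--Vietoris sequence
\[
h(X_1\cap X_2)\xrightarrow{(+,-)}h(X_1)\oplus h(X_2)\longrightarrow h(X)
\]
is exact, and its second map is surjective if its first map is injective.

\item[(H2)] \emph{Thom isomorphism.} For an equivariant vector bundle $E\to X$, pullback $h(X)\to h(E)$ is an isomorphism. Its inverse $t_E$ is cap product with the Thom class. If $x\in X^T$ and $N$ is a submodule of the fiber $E_x$, then $t_E[N]=\eu(E_x/N)\,[x]$.

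\item[(H3)] \emph{Localization.} Pushforward $h(X^T)_Q\to h(X)_Q$ is an isomorphism.

\item[(H4)] \emph{Borel presentation and Poincar\'e duality.} Let $c\colon S\xrightarrow{\sim}H_G^\bullet(\B)$ send a character $\lambda$ to $c_1(G\times^B\C_\lambda)$, so that $c(f)$ restricts to $w(f)$ at the point $wB$. Then $s\otimes f\mapsto s\,c(f)$ is an isomorphism $S\otimes_{S^W}S\cong H_T^\bullet(\B)$, and the pairing $\int_\B\gamma\cap\xi$ identifies $h(\B)$ with $\Hom_S(H_T^\bullet(\B),S)$.
\end{enumerate}

By (H4) we have $h(\B)=\Hom_S(S\otimes_{S^W}S,S)=\End_{S^W}(S)$. This is the familiar isomorphism of left $S$-modules \cite{KK1,Ar}
\begin{equation}\label{kappa}
\kappa\colon h(\B)\xrightarrow{\ \sim\ }\nH,\qquad
\kappa(\xi)(f)=\int_\B c(f)\cap\xi .
\end{equation}
It sends the class of the point $wB$ to $[w]$.

\section{Geometric realization of $\nH_M$}\label{finite}

We realize $\tM$ and $Z$ as
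\[
\tM=\{(gB,v)\mid v\in gM\},\qquad Z=\{(g_1B,g_2B,v)\mid v\in g_1M\cap g_2M\},
\]
and regard $\B$ as the zero section of $\tM$. Convolution \cite[\S2.7]{CG} makes $H^G_\bullet(Z)$ an $S^W$-algebra and $H^G_\bullet(\B)$ a module over it. We identify this module with $S$ by $f\mapsto c(f)\cap[\B]$.

\begin{definition}[{\cite[Definition 3.2]{Cr}}]\label{gluable}
We say that $(V,M)$ is \emph{gluable} when, for every $w\in W$, the elements
\[
a_w=\eu\bigl(M/(M\cap wM)\bigr),\qquad b_w=\eu\bigl(wM/(M\cap wM)\bigr)
\]
of $S$ are coprime.
\end{definition}

The spaces $M^T$ and $(wM)^T$ have equal dimension, so if they were different, both $a_w$ and $b_w$ would vanish. A gluable pair therefore satisfies
\begin{equation}\label{zero}
(wM)^T=M^T\quad\text{and}\quad a_w,b_w\neq0\qquad\text{for all }w\in W.
\end{equation}

\begin{theorem}\label{main}
Let $(V,M)$ be gluable. The convolution action of $H^G_\bullet(Z)$ on $H^G_\bullet(\B)=S$ is faithful, and its image in $\End_{S^W}(S)=\nH$ is $\nH_M$. It thus defines an algebra isomorphism $H^G_\bullet(Z)\cong\nH_M$ that intertwines the two actions on $S$.
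\end{theorem}

For the group $G\times\C^*$ of the introduction, the weights of $V$ have the form $\lambda+\hbar$. Two of them are proportional only if they are equal. The hypothesis of Theorem \ref{intro} is then gluability, so that theorem is a special case of Theorem \ref{main}.

\subsection*{Proof of Theorem \ref{main}}

Consider four closed $B$-stable subvarieties of $\B\times V$:
\[
E_1=\B\times M,\qquad E_2=\tM,\qquad Z'=E_1\cap E_2,\qquad Y=E_1\cup E_2 .
\]
Their fibers over $wB$ are $M$, $wM$, $M\cap wM$ and $M\cup wM$, respectively.

\begin{lemma}\label{torsionfree}
The $S$-modules $h(E_1)$, $h(E_2)$, $h(Z')$ and $h(Y)$ are torsion-free.
\end{lemma}

\begin{proof}
Let $X$ be one of the four varieties and let $X_w$ be its fiber over $wB$. We first check that $h(X_w)$ is torsion-free. In the first three cases $X_w$ is a vector space, so $h(X_w)\cong S$. In the last case, (H1) and (H2) give
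\[
h(M\cup wM)\cong S^2/S\cdot(a_w,-b_w).
\]
Since $a_w$ and $b_w$ are coprime, $(f,g)\mapsto b_wf+a_wg$ embeds this quotient in $S$.

Let $U_w\subseteq B$ be the product of root subgroups for which $u\mapsto uwB$ is an isomorphism onto the Bruhat cell of $w$. As a $T$-variety, $U_w$ is a representation. The map $(u,v)\mapsto(uwB,uv)$ identifies $U_w\times X_w$, $T$-equivariantly, with the part of $X$ over this cell. By (H2), this part has torsion-free homology.

Adding the cells one at a time, in order of dimension, filters $X$ by closed subvarieties $\emptyset=X^0\subseteq\dots\subseteq X^{|W|}=X$. In the exact sequence
\[
h(X^{i-1})\longrightarrow h(X^i)\longrightarrow h(X^i\setminus X^{i-1})
\]
the outer terms are torsion-free, the left one by induction. As $\B^T$ is finite, the fixed locus of $X^{i-1}$ is open and closed in that of $X^i$. By (H3), the kernel of the first map is therefore torsion, hence zero. It follows that $h(X^i)$ is torsion-free.
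\end{proof}

By \eqref{zero}, all four varieties have the same fixed locus $\B^T\times M^T$. The $Q$-vector space
\[
L=h(\B^T\times M^T)_Q\qquad\text{has the basis}\qquad \phi_w=[\{wB\}\times M^T],\quad w\in W.
\]
By (H3) and Lemma \ref{torsionfree}, the four modules embed in $L$, and the pushforward maps between them become inclusions.

\begin{lemma}\label{glue}
Inside $L$ we have $h(Z')=h(E_1)\cap h(E_2)$.
\end{lemma}

\begin{proof}
Since $h(Y)$ embeds in $L$, the kernel of $h(E_1)\oplus h(E_2)\to h(Y)$ consists of the pairs $(x,-x)$ with $x\in h(E_1)\cap h(E_2)$. By Mayer--Vietoris, it also consists of the pairs $(x,-x)$ with $x\in h(Z')$.
\end{proof}

It remains to express this equality in terms of operators. Define a left $Q$-linear isomorphism
\[
\Theta\colon L\xrightarrow{\ \sim\ }Q[W],\qquad \Theta(\phi_w)=w(\Pi)\,[w].
\]

\begin{lemma}\label{copies}
We have $\Theta(h(E_1))=\Pi^{-1}\nH\,\Pi$ and $\Theta(h(E_2))=\nH$. On $h(E_2)$, the map $\Theta$ equals $\kappa\circ t_{E_2}$.
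\end{lemma}

\begin{proof}
By (H2) and \eqref{kappa}, each $\kappa\circ t_{E_i}$ is an $S$-linear isomorphism $h(E_i)\to\nH$, and
\[
\kappa\,t_{E_1}(\phi_w)=\Pi\,[w],\qquad \kappa\,t_{E_2}(\phi_w)=w(\Pi)\,[w].
\]
Now $\Pi^{-1}\cdot\Pi[w]\cdot\Pi=w(\Pi)[w]$, and conjugation by $\Pi$ is left $Q$-linear. Since the $\phi_w$ span $L$, we get $\Theta(x)=\Pi^{-1}\,\kappa\,t_{E_1}(x)\,\Pi$ on $h(E_1)$ and $\Theta(x)=\kappa\,t_{E_2}(x)$ on $h(E_2)$.
\end{proof}

The variety $Z'$ is the fiber of the first projection $Z\to\B$ over the base point, so $Z=G\times^BZ'$. Restriction to this fiber is the usual induction isomorphism $H^G_\bullet(Z)\cong H^B_\bullet(Z')=h(Z')$, which we write as $z\mapsto z'$.

\begin{lemma}\label{action}
A class $z\in H^G_\bullet(Z)$ acts on $S$ by the operator $\Theta(z')$.
\end{lemma}

\begin{proof}
Let $\tau\in H_G^\bullet(\tM,\tM\setminus\B)$ be the Thom class and let $p_1,p_2\colon Z\to\tM$ be the projections. For $f\in S$, the class $c(f)\cap[\B]$ is Poincar\'e dual in $\tM$ to $c(f)\tau$. By the definition of convolution,
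\[
z\star f=p_{1*}\bigl(p_2^*(c(f)\tau)\cap z\bigr).
\]
Here the cap product is a class on $p_2^{-1}(\B)=\B\times\B$, and $p_1$ is restricted to the first projection $\B\times\B\to\B$.

Restrict to the fiber over the base point of the first factor. This commutes with cap products and proper pushforward, and on $H^G_\bullet(\B)$ it is our identification with $S$. It turns $p_2$ into the inclusion $j\colon Z'\to E_2$, and $p_1$ into $\B\to\pt$. The projection formula gives
\[
z\star f=\int_\B j^*(c(f)\tau)\cap z'=\int_\B c(f)\cap(\tau\cap j_*z')=\kappa\bigl(t_{E_2}j_*z'\bigr)(f),
\]
which is $\Theta(z')(f)$ by Lemma \ref{copies}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The action is an algebra homomorphism $H^G_\bullet(Z)\to\End_{S^W}(S)$. By Lemma \ref{action} it is the map $z\mapsto\Theta(z')$, which is injective. By Lemmas \ref{glue} and \ref{copies}, its image is
\[
\Theta(h(Z'))=\Theta(h(E_1))\cap\Theta(h(E_2))=\Pi^{-1}\nH\,\Pi\cap\nH=\nH_M.\qedhere
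\]
\end{proof}

\begin{remark}\label{defect}
Suppose only that $M^T$ is $W$-stable, which is automatic in the presence of the scaling action. Then \eqref{zero} still holds, as do Lemmas \ref{copies} and \ref{action} and the first three cases of Lemma \ref{torsionfree}. So $H^G_\bullet(Z)$ still embeds in $\nH_M$. By (H1) we have $h(Y)=(h(E_1)\oplus h(E_2))/h(Z')$, and by (H3) its torsion submodule is the kernel of the sum map to $L$. Therefore
\[
\nH_M/H^G_\bullet(Z)\;\cong\;\text{the torsion submodule of }h(Y).
\]
Under this weaker hypothesis, the conclusion of Theorem \ref{main} holds if and only if $h(Y)$ is torsion-free.
\end{remark}

\subsection*{The $K$-theoretic version}

Assume that the derived subgroup of $G$ is simply connected. Let $h(X)$ now denote the complexified Grothendieck group of $T$-equivariant coherent sheaves. Put $S=\C[T]$, and let $\eu(N)=\prod(1-e^{-\lambda})$, the product running over the weights of $N$. Fundamental classes become structure sheaves, $c(e^\lambda)$ is the line bundle $G\times^B\C_\lambda$, and $\tau$ is the Koszul complex of the zero section. Cap product becomes derived tensor product, and $\int_\B$ becomes the Euler characteristic.

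In this setting (H1) and (H2) are proved in \cite{Th1}, Mayer--Vietoris being a formal consequence of the long exact localization sequence. Fact (H3) is proved in \cite{Th2}. For (H4), which is where simple connectedness is needed, see \cite[\S1]{KL} and \cite{KK2}. Convolution and induction are treated in \cite[\S5.2]{CG}.

The ring $\C[T]$ is factorial. For nonzero $\lambda$ and $\mu$, the elements $1-e^{-\lambda}$ and $1-e^{-\mu}$ are coprime exactly when $\lambda$ and $\mu$ are linearly independent, so gluability has the same meaning as before. The proof above uses nothing else. Read in this notation, it gives
\[
\C\otimes K^G(Z)\;\cong\;\nH\cap\Pi^{-1}\nH\,\Pi,\qquad \nH=\End_{\C[T]^W}(\C[T]),
\]
for every gluable pair, compatibly with the actions on $\C[T]$.

\section{The affine case}\label{affine}

The loop group analogue \cite[Theorem 4.3]{Cr} has two parts. One is that a natural map $\theta$ to the affine nil-Hecke algebra is multiplicative. This does not involve gluability, and we do not reprove it; see \cite[Lemma 5.11]{BFN} and \cite[\S4]{Cr}. The other is the determination of the image of $\theta$. We show that our argument gives this second part for lattices in a loop representation. We work in homology.

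Let $\cO=\C[[\varpi]]$ and $\cK=\C((\varpi))$. Extend $G(\cK)$ by loop rotation and, if desired, by the scaling torus. Let $\mathbb T\subseteq\mathbb B$ be the corresponding torus and Iwahori subgroup, $\mathbb W$ the extended affine Weyl group, and $\Fl$ the affine flag variety. We now take $h$, $S$ and $Q$ with respect to $\mathbb T$. Sending the class of the point $w\mathbb B$ to $[w]$ determines an $S$-linear isomorphism $\kappa$ from $h(\Fl)$ onto the affine nil-Hecke algebra $\nH\subseteq Q[\mathbb W]$ \cite{KK1,Ar}.

Let $N$ be a finite dimensional $G$-module and $V=N(\cK)$. Let $M\subseteq V$ be a $\mathbb B$-stable subspace lying between $\varpi^dN(\cO)$ and $\varpi^{-d}N(\cO)$ for some $d$. Definition \ref{gluable} makes sense for $w\in\mathbb W$, and gluability again implies \eqref{zero}. Conjugation $x\mapsto\Pi^{-1}x\Pi$ now stands for the left $Q$-linear map $[w]\mapsto(b_w/a_w)[w]$.

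For a finite union $X\subseteq\Fl$ of Schubert varieties, choose $d$ so that
\[
V^-:=\varpi^dN(\cO)\;\subseteq\;gM\;\subseteq\;V^+:=\varpi^{-d}N(\cO)
\]
for $g=1$ and whenever $g\mathbb B\in X$. Let $E_1$ and $E_2$ be the subbundles of $X\times(V^+/V^-)$ with fibers $M/V^-$ and $gM/V^-$ over $g\mathbb B$. Up to the Thom isomorphism, $h(E_1\cap E_2)$ is independent of $d$. Its direct limit over $X$ is the homology $h(\cR)$ of the variety of triples $\cR=\tM\cap(\Fl\times M)$. The map $\theta\colon h(\cR)\to\nH$ is pushforward to $E_2$ followed by $\kappa\circ t_{E_2}$.

\begin{proposition}
If $(V,M)$ is gluable, then $\theta$ is injective with image $\nH\cap\Pi^{-1}\nH\,\Pi$.
\end{proposition}

\begin{proof}
Fix $X$. The proofs of Lemmas \ref{torsionfree} and \ref{glue} use only the Bruhat cells and the fibers over the fixed points, and dividing by $V^-$ does not change $a_w$ or $b_w$. They therefore give $h(E_1\cap E_2)=h(E_1)\cap h(E_2)$ inside the common localization.

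Let $\pi_w$ be the product of the nonzero weights of $wM/V^-$. The two maps $\kappa\circ t_{E_1}$ and $\kappa\circ t_{E_2}$ send the class of the fixed component over $w\mathbb B$ to $\pi_1[w]$ and $\pi_w[w]$, and $\pi_w/\pi_1=b_w/a_w$. As in Lemma \ref{copies}, $\theta$ therefore maps $h(E_1\cap E_2)$ isomorphically onto $\nH_X\cap\Pi^{-1}\nH_X\Pi$, where $\nH_X=\kappa(h(X))$. The submodules $\nH_X$ form a directed family with union $\nH$, so passing to the limit completes the proof.
\end{proof}

\end{document}
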